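\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{parn}{}[subsection]

\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Proper actions on $\A^3$-fibrations]{Proper free $\Ga$-actions on $\A^{3}$-fibrations are trivial after blowing up the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
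We consider proper free actions of a split unipotent group of relative dimension $r$ on an $\A^{r+2}$-fibration over an arbitrary noetherian scheme $X$. We show that such an action is equivariantly trivial locally on $X$ outside a closed subset of codimension at least $2$, and that it becomes so everywhere after a blow-up supported on this subset. There is no triangularity assumption and no restriction on the characteristic. Over $\Q$, a suitable blow-up turns the quotient into a Zariski locally trivial $\A^2$-bundle; this fails in positive residue characteristic, even for triangular actions. In particular, every proper free $\Ga$-action on affine $3$-space over a noetherian ring of dimension one has a slice. The main step is to prove that a smooth separated family of affine planes over a valuation ring is affine.
\end{abstract}

\maketitle

\section*{Introduction}

An action of the additive group $\Ga$ on an affine space is a \emph{translation} if, in suitable coordinates, it adds the group parameter to one coordinate and fixes the others. Over $\C$, an action without fixed points is a translation in dimension $2$ by Rentschler \cite{Ren68}, and in dimension $3$ by Kaliman \cite{Kal04}. Winkelmann \cite{Win90} showed that this fails in dimension $4$, where the quotient need not be separated, and that in dimension $5$ it fails even for proper triangular actions.

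An action on $\A^4$ which fixes a coordinate is a family of actions on $\A^3$, and the positive results on proper actions in dimension $4$ have been obtained from this point of view. After the twin-triangular case had been settled in \cite{DF11}, Dubouloz, Finston and Jaradat \cite{DFJ} proved the following. If $X$ is a normal noetherian scheme over a field of characteristic zero, then the quotient of a Zariski locally trivial $\A^3$-bundle over $X$ by a proper locally triangulable $\Ga$-action is a Zariski locally trivial $\A^2$-bundle outside a closed subset of $X$ of codimension at least $2$. Kaliman \cite{Kal18} removed triangularity when the base is a smooth curve over a field of characteristic zero. Thus every proper $\Ga$-action on $\A^4_\C$ fixing a coordinate is a translation, a statement which, as he reports, was also obtained by Bhatwadekar and Gupta.

These results leave aside bases of positive or mixed characteristic. Even over $\C$, they give no information above the points of the base of codimension $2$ or more. In this article we treat all noetherian bases and all their points. We also allow unipotent groups of any dimension, and fibrations instead of bundles. The latter is a real extension, since $\A^3$-fibrations over $\A^1_\C$ need not be locally trivial \cite{OAI26}. The terminology is recalled in Section \ref{sec:rec}. Our main result is the following.

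\begin{thm*}
Let $X$ be a noetherian scheme and let $G$ be a split unipotent $X$-group scheme of relative dimension $r$. Let $E\to X$ be an $\A^{r+2}$-fibration equipped with a proper free $G$-action, and let $\fX=E/G$ be the quotient algebraic space.

a) The largest open subset $U\subset X$ over which $\fX\to X$ is affine contains every point of codimension at most $1$. The morphism $\fX_U\to U$ is an $\A^2$-fibration, and the action is equivariantly trivial over every affine open subset of $U$.

b) There is a blow-up $X'\to X$, with center supported on $X\setminus U$, such that $\fX_{X'}\to X'$ is an $\A^2$-fibration and the action on $E_{X'}$ is equivariantly trivial over every affine open subset of $X'$.

c) Suppose that $X$ is a $\Q$-scheme. The largest open subset $U_0\subset X$ over which $\fX$ is a Zariski locally trivial $\A^2$-bundle contains every point whose local ring is artinian or a discrete valuation ring. There is a blow-up $X''\to X$, with center supported on $X\setminus U_0$, such that $\fX_{X''}\to X''$ is a Zariski locally trivial $\A^2$-bundle.

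Conversely, a free $G$-action on $E$ which satisfies the conclusion of b) for some proper surjective morphism $X'\to X$ is proper.
\end{thm*}

Over a $\Q$-scheme a proper action is automatically free, so the first half of c) contains the theorem of \cite{DFJ}. In positive characteristic $\Ga$ has nontrivial finite subgroups, and freeness has to be required if the action is to be trivial.

The statement is sharp in three respects. First, the blow-up is needed. Winkelmann's derivation
\[
x\partial_u+y\partial_v+(1+xv-yu)\partial_w
\]
generates a proper action on $\A^3_{\C[x,y]}$ whose quotient is not affine \cite{Win90}. Here it suffices to blow up the origin: $w-(v-\lambda u)u$ is a slice over the chart $y=\lambda x$, and $w-(\mu v-u)v$ is a slice over the chart $x=\mu y$. Second, the same example, viewed on $\A^4_{\C[x]}$, shows that $r+2$ cannot be replaced by $r+3$ in a). Third, c) fails over every discrete valuation ring of positive residue characteristic, already for triangular actions. The counterexamples are Asanuma's fibrations \cite{Asa87}, see Proposition \ref{prop:charp}.

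Over bases of dimension one, and over valuation rings, no blow-up is required.

\begin{cor*}
Let $R$ be a noetherian ring of dimension at most $1$, for instance $\Z$ or $\mathbb{F}_p[x]$, or a valuation ring. Then every proper free $\Ga$-action on $\A^3_R$ has a slice. If $R$ is a domain containing $\Q$, the action is a translation.
\end{cor*}
\begin{proof}
For valuation rings, including fields, both assertions follow from Lemma \ref{lem:fibers} and Theorem \ref{thm:val} below. In the noetherian case the first one is part a) of the Theorem. The ring of invariants $A$ then satisfies $A^{[1]}\simeq R^{[3]}$. Over a one-dimensional noetherian domain containing $\Q$, this implies $A\simeq R^{[2]}$ by a theorem of El Kahoui and Ouali \cite{EO14}.
\end{proof}

\begin{cor*}
Let $X$ be an integral noetherian $\Q$-scheme, not necessarily normal. The quotient of a Zariski locally trivial $\A^3$-bundle over $X$ by any proper $\Ga$-action is a Zariski locally trivial $\A^2$-bundle outside a closed subset of $X$ of codimension at least $2$.
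\end{cor*}
\begin{proof}
Apply the previous Corollary to the local rings of $X$ of dimension at most $1$, and spread out.
\end{proof}

\begin{cor*}
Let $k$ be any field. Every proper free action on $\A^n_k$ of a split unipotent group $G$ of dimension $n-3$ which fixes a coordinate is equivariantly trivial. If $k$ has characteristic zero, the quotient is isomorphic to $\A^3_k$.
\end{cor*}
\begin{proof}
Apply the Theorem over $X=\A^1_k$. In characteristic zero the quotient is a Zariski locally trivial $\A^2$-bundle over $\A^1_k$. It is a vector bundle by \cite{BCW77}, hence trivial.
\end{proof}

We do not decide whether a proper action on $\A^4_\C$ which fixes no coordinate is a translation. That question contains the cancellation problem for $\A^3_\C$: if $Y\times\A^1\simeq\A^4$, then $Y$ is the quotient of $\A^4$ by a proper action.

The idea of the proof is as follows. The group is used only to see that $\fX$ is a smooth separated family of affine planes. A compactness argument going back to Zariski reduces the study of such a family to the case where the base is a valuation ring of rank one, with fraction field $K$. The completion of $\fX$ along its closed fiber is then a closed unit bidisc, and separatedness says that this bidisc is embedded in the generic fiber $\A^2_K$. The space $\fX$ is affine as soon as every analytic function on the bidisc is a limit of polynomials. Over $\C$, an embedded bidisc need not have this Runge property, as Wermer showed \cite{Wer80}. Over a non-archimedean field it always does. Indeed, a general linear disc in the bidisc is finite over a disc in one of the coordinate lines of $\A^2_K$. It is therefore cut out by a characteristic polynomial, and this polynomial agrees with the linear equation of the disc up to a unit. No ring of invariants over the base has to be shown to be finitely generated.

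Section \ref{sec:rec} collects the results that we quote, and Section \ref{sec:red} reduces the Theorem to valuation rings of rank one. Section \ref{sec:aff} proves affineness. Section \ref{sec:triv} proves triviality in characteristic zero, using Sathaye's theorem \cite{Sat83}, and gives the examples in characteristic $p$.

\section{Recollection on proper actions and on the affine plane}\label{sec:rec}

\subsection{Proper actions and separated quotients}

An \emph{$\A^n$-fibration} is a flat affine morphism of finite presentation whose geometric fibers are affine $n$-spaces. Such a morphism is smooth. An $X$-group scheme $G$ is \emph{split unipotent} of relative dimension $r$ if it is an iterated extension of $r$ copies of $\mathbb{G}_{a,X}$. We write $R^{[n]}$ for a polynomial ring in $n$ variables over $R$. A \emph{variable} of $R^{[n]}$ is a member of a coordinate system.

\begin{parn}\label{par:quot}
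Let such a group $G$ act on an $\A^n$-fibration $E\to X$, and let
\[
\Phi:G\times_XE\to E\times_XE,\qquad (g,e)\mapsto(ge,e).
\]
The action is \emph{free} if $\Phi$ is a monomorphism and \emph{proper} if $\Phi$ is proper. The geometric stabilizers of a proper action are finite. In characteristic zero they are therefore trivial, and the action is free.

For a free action, the fppf quotient $\fX=E/G$ is an algebraic space \cite[10.4]{LMB00}, smooth and of finite presentation over $X$. Its formation commutes with base change, and $\rho:E\to\fX$ is a $G$-torsor. The morphism $\Phi$ is the pull-back of the diagonal of $\fX$ by $\rho\times\rho$. Hence the action is proper if and only if $\fX$ is separated over $X$.
\end{parn}

\begin{parn}\label{par:triv}
The action is \emph{equivariantly trivial} if $\rho$ has a section, so that $E\simeq G\times_X\fX$. For $G=\Ga$, this means that there is a \emph{slice}, that is, a function $s$ with $t\cdot s=s+t$. When $X$ is affine, a free action is equivariantly trivial if and only if $\fX$ is affine. Indeed, a section of $\rho$ is a closed immersion of $\fX$ into $E$. Conversely, on an affine scheme all $\Ga$-torsors are trivial, and by induction on $r$ so are all $G$-torsors.
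\end{parn}

\subsection{Criteria of affineness}

We use the following facts on quasi-compact and quasi-separated algebraic spaces. For the non-noetherian versions, see \cite[\S8 and appendices]{Ryd15}.

\begin{enumerate}
\item[(A1)] (Chevalley) If $Y'\to Y$ is integral and surjective and $Y'$ is affine, then $Y$ is affine.
\item[(A2)] (Serre) If $H^1(Y,\mathcal F)=0$ for every quasi-coherent sheaf $\mathcal F$, then $Y$ is affine.
\item[(A3)] (Zariski) A separated quasi-finite morphism is quasi-affine. If it is moreover a birational morphism between integral spaces with normal target, it is an open immersion.
\item[(A4)] Let $O$ be a filtered colimit of rings $O_i$. A smooth separated space of finite presentation over $O$ comes from such a space over some $O_i$. If a space of finite presentation over $O_i$ becomes affine, or isomorphic to $\A^2$, over $O$, then it does so over some $O_j$.
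\end{enumerate}
Affineness may also be checked after a faithfully flat extension of the base ring.

\subsection{The affine plane}

Let $k$ be a field.

\begin{enumerate}
\item[(P1)] (Jung \cite{Jun42}, van der Kulk \cite{vdK53}) The $k$-automorphisms of $k[Z,W]$ are generated by the affine and the triangular ones. Consequently, they lift to automorphisms of $O[Z,W]$ for every local ring $O$ with residue field $k$. Moreover, if a variable $\psi$ of $k[Z,W]$ involves both $Z$ and $W$, then one of $\deg_Z\psi$ and $\deg_W\psi$ divides the other.
\item[(P2)] (Rentschler \cite{Ren68}, Miyanishi \cite{Miy71}) If $k$ is algebraically closed, the ring of invariants of a nontrivial $\Ga$-action on $k[Z,W]$ is $k[y]$ for a variable $y$. Like every ring of $\Ga$-invariants of a domain, it contains all factors of its nonzero elements.
\item[(P3)] (Abhyankar--Moh \cite{AM75}, Suzuki \cite{Suz74}) In characteristic zero, the kernel of a surjection $k[Z,W]\to k^{[1]}$ of $k$-algebras is generated by a variable.
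\item[(P4)] (Kambayashi \cite{Kam75}) In characteristic zero, a $k$-algebra which becomes a polynomial ring in two variables after a field extension is itself such a ring. The same holds, classically, in one variable.
\item[(P5)] (Fujita \cite{Fuj79}, Miyanishi--Sugie \cite{MS80}, Russell \cite{Rus81}) If $k$ is algebraically closed and $A^{[r]}\simeq k^{[r+2]}$, then $A\simeq k^{[2]}$.
\item[(P6)] (Sathaye \cite{Sat83}) Let $R$ be a discrete valuation ring containing $\Q$. A flat finitely generated $R$-algebra whose two fibers are polynomial rings in two variables is isomorphic to $R^{[2]}$.
\end{enumerate}

\section{Preliminary reductions}\label{sec:red}

\subsection{Reduction to families of planes}

\begin{defn}
A \emph{family of planes} over a scheme $X$ is an algebraic space $\fX$ which is smooth, separated and of finite presentation over $X$, and whose geometric fibers are affine planes.
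\end{defn}

The point of the definition is that $\fX$ is not assumed to be affine over $X$, nor even to be a scheme.

\begin{lem}\label{lem:fibers}
The quotient of an $\A^{r+2}$-fibration by a proper free action of a split unipotent group of relative dimension $r$ is a family of planes.
\end{lem}
\begin{proof}
By \S\ref{par:quot} we may assume that the base is an algebraically closed field $k$, and we must show that $\fX\simeq\A^2_k$. Put $B=k^{[r+2]}$ and $A=B^G=\Gamma(\fX,\cO_\fX)$. The group $G$ is connected and has no nontrivial characters, so the equation of an invariant hypersurface is invariant. It follows that $A$ is factorial and that its fraction field is the function field of $\fX$. This field has transcendence degree $2$, so $A=B\cap\operatorname{Frac}(A)$ is finitely generated by Zariski's theorem \cite{Zar54}.

Consider the birational morphism $\fX\to Y=\Spec(A)$. The inverse image in $E$ of an irreducible curve $C\subset\fX$ has an irreducible equation $f\in A$. Since $fB\cap A=fA$, the curve $C$ dominates the curve $\{f=0\}$ of $Y$. Thus $\fX\to Y$ is quasi-finite, and it is an open immersion by (A3). Every irreducible curve in $Y$ is defined by an element of $A$ which is not invertible in $B$, so it meets $\fX$. Hence $F=Y\setminus\fX$ is finite.

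Let $\ell$ be a prime invertible in $k$. The morphism $\rho$ is a Zariski locally trivial $\A^r$-bundle, so in \'etale cohomology $H^3(\fX,\Z/\ell)=H^3(\A^{r+2}_k,\Z/\ell)=0$. By Poincar\'e duality, $H^1_c(\fX,\Z/\ell)=0$. The exact sequence
\[
0=H^0_c(Y,\Z/\ell)\to H^0(F,\Z/\ell)\to H^1_c(\fX,\Z/\ell)
\]
shows that $F$ is empty. So $\fX$ is affine, and $\fX\times\A^r\simeq\A^{r+2}$ by \S\ref{par:triv}. We conclude by (P5).
\end{proof}

From now on the group plays no role. Everything rests on the following statement.

\begin{thm}\label{thm:val}
A family of planes over a valuation ring $V$ is affine. If $V$ contains $\Q$, it is isomorphic to $\A^2_V$.
\end{thm}

\subsection{Reduction to valuation rings}

We first record two elementary lemmas.

\begin{lem}\label{lem:nil}
Let $O$ be a local ring whose maximal ideal $\fm$ consists of nilpotent elements, and let $\fX$ be a family of planes over $O$ with closed fiber $\A^2_{O/\fm}$. Then $\fX$ is affine, and any lifts of a coordinate system of the closed fiber define an isomorphism $\fX\simeq\A^2_O$.
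\end{lem}
\begin{proof}
By (A1), $\fX=\Spec(A)$. The homomorphism $O[u,v]\to A$ given by the lifts is bijective modulo $\fm$. It is surjective, because $A$ is finitely generated and finitely many elements of $\fm$ generate a nilpotent ideal. Its kernel $N$ is finitely generated, and $N=\fm N$ because $A$ is flat. Hence $N=0$.
\end{proof}

\begin{lem}\label{lem:patch}
Let $\fp$ be a prime ideal of a ring $O$ such that $O\to O_\fp$ is injective and $\fp O_\fp=\fp$. Let $\fX$ be a family of planes over $O$. If $\fX$ is affine over both $O_\fp$ and $O/\fp$, then it is affine. If it is isomorphic to $\A^2$ over both rings, then $\fX\simeq\A^2_O$.
\end{lem}
\begin{proof}
A quasi-coherent sheaf on $\fX$ which is killed by $\fp$, or which is a sheaf of $O_\fp$-modules, is the direct image under an affine morphism of a quasi-coherent sheaf on an affine scheme. So it has no higher cohomology. Now let $\mathcal F$ be any quasi-coherent sheaf. The source of $\fp\otimes_O\mathcal F\to\mathcal F$ is a sheaf of $O_\fp$-modules, and its kernel and cokernel are killed by $\fp$. Hence $\mathcal F$ has no higher cohomology, and $\fX=\Spec(A)$ by (A2).

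Let $\kappa=O_\fp/\fp$. The hypothesis gives $O=O_\fp\times_\kappa O/\fp$, and by flatness
\[
A=A_\fp\times_{A\otimes\kappa}A/\fp A .
\]
Suppose that $A_\fp=O_\fp[z,w]$ and $A/\fp A=(O/\fp)[u,v]$. By (P1) we can change $(z,w)$ so that it induces the same coordinate system of $A\otimes\kappa$ as $(u,v)$. The fiber product is then a polynomial ring in two variables over $O$.
\end{proof}

The next argument is Zariski's compactness argument. The local rings which appear in it are familiar from rigid geometry, see \cite{FK18} and \cite{Tem11}.

\begin{prop}\label{prop:blowup}
Assume Theorem \ref{thm:val}. Let $\fX$ be a family of planes over a noetherian scheme $X$, which is affine over an open subset $U\subset X$. Then $\fX$ becomes affine over a blow-up of $X$ with center supported on $X\setminus U$. If $X$ is a $\Q$-scheme, the same holds with ``affine'' replaced by ``a Zariski locally trivial $\A^2$-bundle'' in both the hypothesis and the conclusion.
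\end{prop}
\begin{proof}
We treat the two statements together. Call an affine $X$-scheme \emph{good} if the pull-back of $\fX$ to it is affine, respectively isomorphic to $\A^2$. Call a point of an $X$-scheme \emph{bad} if it has no good affine open neighborhood.

Consider the blow-ups $X'\to X$ along closed subschemes with support $X\setminus U$. The inverse image of $U$ is schematically dense in each of them, so there is at most one $X$-morphism between two of them. Taking products of ideals shows that they form a cofiltered system. Any blow-up of a member $X'$ with center disjoint from $U$ is dominated by another member \cite[I.5.1.4]{RG71}.

Suppose that every $X'$ has a bad point. The bad loci are closed, and the transition maps send bad points to bad points. These loci are compact Hausdorff in the constructible topology, so there is a compatible family of bad points $x'\in X'$. Let $O$ be the local ring $\varinjlim\cO_{X',x'}$. By (A4), $\Spec(O)$ is not good.

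Let $\mathcal I$ be the ideal sheaf of $X\setminus U$. It is invertible on all sufficiently large $X'$, so $\mathcal IO=aO$, where $a$ is a non-zero-divisor in the maximal ideal of $O$. Every finitely generated ideal of $O$ containing a power of $a$ is principal. Indeed, it comes from an ideal of some $\cO_{X',x'}$ containing a power of $a$. That ideal extends to a coherent ideal on $X'$ containing a power of $\mathcal I\cO_{X'}$, which we may blow up. Since $O$ is local, a principal ideal is generated by one of the members of any finite generating set.

Put $\fp=\bigcap_na^nO$. If $b\notin a^nO$, the ideal $(b,a^n)$ must be generated by $b$, so $b$ divides $a^n$. Conversely, a divisor of $a^n$ does not lie in $a^{n+1}O$. Thus $O\setminus\fp$ is the set of divisors of powers of $a$. It follows that $\fp$ is prime and that $O\subset O_\fp=O[1/a]$. Moreover $a\fp=\fp$, so $\fp O_\fp=\fp$. Finally, of two elements of $O\setminus\fp$, one divides the other. Hence $O/\fp$ is a valuation ring.

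The local scheme $\Spec(O_\fp)$ maps into $U$, so it is good. The scheme $\Spec(O/\fp)$ is good by Theorem \ref{thm:val}. By Lemma \ref{lem:patch}, $\Spec(O)$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem, assuming Theorem \ref{thm:val}]
By Lemma \ref{lem:fibers}, $\fX$ is a family of planes. Let $O$ be a local ring of $X$ of dimension at most $1$, and let $O'$ be the product of the normalizations of the quotients of $O$ by its minimal primes. By the Krull--Akizuki theorem, the local rings of $O'$ are fields or discrete valuation rings. So $\fX_{O'}$ is affine by Theorem \ref{thm:val} and (A4). Since $\Spec(O')\to\Spec(O)$ is integral and surjective, $\fX_O$ is affine by (A1). Together with (A4) and \S\ref{par:triv}, this proves a).

If $O$ contains $\Q$, then $\fX_O\simeq\A^2_O$ in the artinian case by (P4) and Lemma \ref{lem:nil}, and in the case of a discrete valuation ring by Theorem \ref{thm:val}. This gives the first half of c). Part b) and the second half of c) follow from Proposition \ref{prop:blowup} and \S\ref{par:triv}.

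For the converse, $\Phi$ is affine and of finite type, and it becomes a closed immersion over $X'$. Being universally closed descends along proper surjective morphisms, so $\Phi$ is proper.
\end{proof}

\subsection{Reduction to rank one}

Let $\fX$ be a family of planes over a valuation ring $V$. The ring $V$ is the filtered union of its intersections $V_0$ with the finitely generated subfields of its fraction field, and these are valuation rings of finite rank. By (A4), $\fX$ comes from a smooth separated space of finite presentation over some $V_0$. Since $V_0\to V$ is faithfully flat, each geometric fiber of this space becomes a plane after a field extension, and hence is a plane by spreading out and specializing. So we may assume that $V$ has finite rank.

If $V$ is a field, Theorem \ref{thm:val} follows from faithfully flat descent and (P4). If $V$ has rank at least $2$, choose a prime $\fp$ which is neither zero nor maximal. It satisfies the hypothesis of Lemma \ref{lem:patch}, and $V_\fp$ and $V/\fp$ are valuation rings of smaller rank. By induction, it remains to prove Theorem \ref{thm:val} in rank one. This is done in Propositions \ref{prop:affine} and \ref{prop:char0}.

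\section{Affineness over a valuation ring of rank one}\label{sec:aff}

In this section $V$ is a valuation ring of rank one, with maximal ideal $\fm$, residue field $k$, fraction field $K$ and absolute value $|\cdot|$. We fix a nonzero element $\varpi\in\fm$ and put $V_m=V/\varpi^mV$. Let $T=\widehat K\langle u,v\rangle$ be the Tate algebra over the completion of $K$, with its Gauss norm $\|\cdot\|$. Its unit ball is $T^\circ=\varprojlim V_m[u,v]$. A bar denotes the reduction $T^\circ\to k[u,v]$.

We use the standard properties of Tate algebras \cite[Ch.~5 and 7]{BGR84}: Weierstrass division, preparation and finiteness, factoriality, and the Nullstellensatz. The units of $T$ are the elements $c(1+\eta)$ with $c\in\widehat K^*$ and $\|\eta\|<1$.

\subsection{A Runge theorem for embedded bidiscs}

\begin{prop}\label{prop:runge}
Suppose that $K$ is complete and algebraically closed. Let $z,w\in T$ be such that the map $F=(z,w):V^2\to K^2$ is injective and its Jacobian determinant vanishes nowhere. Then $K[z,w]$ is dense in $T$.
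\end{prop}
\begin{proof}
After an affine change of $z$, we may assume that $z(0,0)=0$ and $\|z\|=1$. Then $\bar z$ is not constant. The top degree form of $\bar z$ has finitely many zeros in $\mathbb P^1(k)$. The kernel of $dz$ at the origin is one point of $\mathbb P^1(K)$, which reduces to one further point of $\mathbb P^1(k)$. Choose two directions whose reductions are distinct and avoid these finitely many points. After a substitution in $\mathrm{GL}_2(V)$, we may therefore assume that the restriction of $z$ to each coordinate axis has nonconstant reduction and nonzero derivative at the origin.

Let $D$ be the closure of $K[z,w]$ in $T$. We will find $v'\in D$ with $\|v'-v\|<1$. By symmetry there is then $u'\in D$ with $\|u'-u\|<1$, and successive approximation shows that $K[u',v']$ is dense in $T$.

Put $z_0(u)=z(u,0)$ and $w_0(u)=w(u,0)$, and let $n\geq1$ be the degree of $\bar z_0$. The homomorphism $K\langle Z\rangle\to K\langle u\rangle$, $Z\mapsto z_0$, makes $K\langle u\rangle$ a free module with basis $1,u,\dots,u^{n-1}$. Let $\varphi(Z,W)\in K\langle Z\rangle[W]$ be the characteristic polynomial of multiplication by $w_0$. For every $a\in V$ we have
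\begin{equation}\label{eq:char}
\varphi(a,W)=\prod_{i=1}^n\bigl(W-w_0(b_i)\bigr),
\end{equation}
where $b_1,\dots,b_n$ are the zeros of $z_0-a$ in $V$, counted with multiplicity.

Since $\|z\|\leq1$, the element $f=\varphi(z,w)$ is defined and belongs to $D$. By \eqref{eq:char}, $f$ vanishes at a point $P\in V^2$ if and only if $F(P)=F(b,0)$ for some $b\in V$. As $F$ is injective, the zero set of $f$ is exactly $\{v=0\}$. By the Nullstellensatz $f$ divides a power of the prime element $v$. So $f=\varepsilon v^e$ with $\varepsilon\in T^*$ and $e\geq1$.

We claim that $e=1$. The derivative of $z_0$ is not identically zero, so it has finitely many zeros in $V$. Choose $a\in V$ which is not a critical value of $z_0$. Then the $b_i$ are distinct, and by the injectivity of $F$ so are the $w_0(b_i)$. Thus $\partial\varphi/\partial W$ does not vanish at $(a,w_0(b_1))$. The forms $dz$ and $dw$ are independent at $(b_1,0)$, so $df$ does not vanish at this point. This proves the claim.

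Finally $\varepsilon=c(1+\eta)$ with $c\in K^*$ and $\|\eta\|<1$, and we take $v'=f/c$.
\end{proof}

\subsection{The bidisc attached to a family of planes}

\begin{parn}\label{par:bidisc}
Let $\fX$ be a family of planes over $V$ with $\fX_k\simeq\A^2_k$. Put $A=\Gamma(\fX,\cO_\fX)$, so that $A_K=A[1/\varpi]=\Gamma(\fX_K,\cO_{\fX_K})$. Lifting coordinates successively by Lemma \ref{lem:nil}, we obtain compatible isomorphisms $\fX_{V_m}\simeq\Spec(V_m[u,v])$. They define homomorphisms $A\to T^\circ$ and $A_K\to T$, through which we evaluate $\|\cdot\|$ on $A_K$.

By flatness, the sequence
\[
0\to\cO_\fX\xrightarrow{\ \varpi^m\ }\cO_\fX\to\cO_{\fX_{V_m}}\to0
\]
is exact. Hence $A/\varpi^mA\to V_m[u,v]$ is injective. Applying this to $\varpi^mf$ for large $m$, we get
\begin{equation}\label{eq:ball}
A=\{f\in A_K:\ \|f\|\leq1\}.
\end{equation}
\end{parn}

The next lemma is the point at which separatedness is used.

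\begin{lem}\label{lem:emb}
Suppose that $K$ is complete and algebraically closed, and write $\fX_K=\Spec(K[z,w])$. Then the images of $z$ and $w$ in $T$ satisfy the hypothesis of Proposition \ref{prop:runge}.
\end{lem}
\begin{proof}
Let $R$ be either $V$ or $V[\epsilon]/(\epsilon^2)$. A point $P\in R^2$ defines a compatible system of $R/\varpi^mR$-points of $\fX$. Choose an \'etale morphism $Y\to\fX$, with $Y$ affine, and a lift to $Y$ of the underlying $k$-point. The rings $R/\varpi^mR$ are strictly henselian, so the system lifts to $Y$. Since $Y$ is affine and $R$ is complete, we obtain an $R$-point of $Y$, hence an $R$-point $\widetilde P$ of $\fX$. The value of an element of $A$ at $\widetilde P$ is the value at $P$ of its image in $T^\circ$. In particular, the induced $R[1/\varpi]$-point of $\fX_K$ has coordinates $F(P)$.

Suppose that $F(P)=F(Q)$. As $\fX$ is separated, $\widetilde P$ and $\widetilde Q$ agree on a closed subscheme of $\Spec(R)$, and this subscheme contains $\Spec(R[1/\varpi])$. Since $R\subset R[1/\varpi]$, we get $\widetilde P=\widetilde Q$. Reducing modulo $\varpi^m$ for all $m$ gives $P=Q$.

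For $R=V$, this is the injectivity of $F$. For $R=V[\epsilon]/(\epsilon^2)$, it says that the differential of $F$ is injective at every point.
\end{proof}

\begin{prop}\label{prop:affine}
A family of planes $\fX$ over a valuation ring $V$ of rank one is affine.
\end{prop}
\begin{proof}
After a faithfully flat extension of $V$, we may assume that $K$ is complete and algebraically closed. Then $k$ is algebraically closed too, and both fibers of $\fX$ are planes. By Lemma \ref{lem:emb} and Proposition \ref{prop:runge}, $A_K$ is dense in $T$. By \eqref{eq:ball}, $A$ is dense in $T^\circ$. So the injection $A/\varpi A\to V_1[u,v]$ is bijective.

The canonical morphism $j:\fX\to\Spec(A)$ is therefore an isomorphism over $\Spec(A/\varpi A)$ and over $\Spec(A[1/\varpi])$. In particular it is bijective. It is also separated and of finite type, so $\fX$ is a quasi-affine scheme by (A3). This means that $j$ is an open immersion. Being surjective, $j$ is an isomorphism.
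\end{proof}

\section{Triviality of the quotient}\label{sec:triv}

\subsection{Degenerations of coordinate systems}

The following lemma holds in every characteristic. Its proof is the usual passage from a $\Ga$-action to its leading term.

\begin{lem}\label{lem:degen}
Let $R$ be a discrete valuation ring with fraction field $K$ and residue field $k$, and let $z,w\in R[u,v]$ satisfy $K[z,w]=K[u,v]$. Suppose that $k[\bar z,\bar w]\subset k[u,v]$ has transcendence degree $1$, and let $\psi$ generate the kernel of $k[Z,W]\to k[\bar z,\bar w]$. Then $\psi$ is a variable of $k^{\mathrm{alg}}[Z,W]$.
\end{lem}
\begin{proof}
We may assume that $u\notin k[\bar z,\bar w]$. Write $u=H(z,w)$, where $H$ is a variable of $K[Z,W]$. Then $H\notin R[Z,W]$. So there is an element $\lambda$ of the maximal ideal of $R$ such that $H_0=\lambda H$ lies in $R[Z,W]$ and has nonzero reduction. Since $H_0(z,w)=\lambda u$, the polynomial $\psi$ divides $\bar H_0$.

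As $H$ is a variable, it is fixed by a nontrivial $\Ga$-action on $K[Z,W]$, say
\[
t\cdot Z=Z+\sum_{i\geq1}a_it^i,\qquad t\cdot W=W+\sum_{i\geq1}b_it^i .
\]
After a finite extension of $K$ and of its valuation, there is a scalar $c$ such that the largest Gauss norm of the polynomials $c^ia_i$ and $c^ib_i$ equals $1$. Replacing $t$ by $ct$, we obtain an action defined over the valuation ring, whose reduction is nontrivial and fixes $\bar H_0$. By (P2), the factor $\psi$ of $\bar H_0$ lies in $k^{\mathrm{alg}}[y]$ for some variable $y$. But $k^{\mathrm{alg}}[Z,W]/(\psi)$ embeds in $k^{\mathrm{alg}}[u,v]$, so $\psi$ is irreducible over $k^{\mathrm{alg}}$. Hence it has degree $1$ in $y$.
\end{proof}

\subsection{Characteristic zero}

For a discrete valuation, the next statement is Proposition \ref{prop:affine} combined with (P6). In general we improve a coordinate system of the generic fiber, following the strategy of \cite{Sat83} (see also \cite{GG23}). Since the value group need not be discrete, we measure progress by a degree on the closed fiber.

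\begin{prop}\label{prop:char0}
A family of planes $\fX$ over a valuation ring $V$ of rank one containing $\Q$ is isomorphic to $\A^2_V$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:affine}, $\fX=\Spec(A)$. By (P4), $A_K\simeq K^{[2]}$ and $A/\fm A=k[u,v]$, so \S\ref{par:bidisc} applies. By Lemma \ref{lem:emb}, applied over the completed algebraic closure of $K$, every coordinate system of $A_K$ has nonzero Jacobian determinant in $T$.

\emph{Step 1: choice of coordinates.} Take a variable of $A_K$, subtract an element of $K$ close to its constant term, and rescale. This gives a variable $z$ of $A_K$ which lies in $A$ and has nonconstant reduction. Choose such a $z$ for which $n=\deg\bar z$ is minimal. After a linear change of $(u,v)$ and multiplication of $z$ by a unit, $\bar z$ is monic of degree $n$ in $u$. By Weierstrass division, the monomials
\[
z^iu^jv^l,\qquad i,l\geq0,\quad 0\leq j<n,
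\]
form an orthonormal basis of $T$, and their reductions form a basis of $k[u,v]$.

Let $A_K=K[z,w]$. Write $w=g(z)+w_1$, where $g\in\widehat K\langle Z\rangle$ and $w_1$ involves only monomials with $(j,l)\neq(0,0)$. The Jacobian determinant of $(z,w)$ is nonzero, so $w_1\neq0$. Choose $c\in K$ with $|c|=\|w_1\|$ and $g_0\in K[Z]$ with $\|g-g_0\|<|c|$, and replace $w$ by $(w-g_0(z))/c$. We now have
\[
A_K=K[z,w],\qquad z,w\in A,\qquad \bar w\notin k[\bar z].
\]

If $\bar z$ and $\bar w$ are algebraically independent, then $\|H(z,w)\|$ is the Gauss norm of $H$ for every $H\in K[Z,W]$. In that case $A=V[z,w]$ by \eqref{eq:ball}, and we are done. So suppose that $C=k[\bar z,\bar w]$ has transcendence degree $1$. We will reach a contradiction.

\emph{Step 2: $C$ is a polynomial ring.} Choose a finitely generated $\Q$-subalgebra $V_0\subset V$ containing $\varpi$, and a smooth $V_0$-algebra $A_0$ with $A_0\otimes_{V_0}V=A$. We may assume that $z$, $w$ and lifts of $u,v\in A/\fm A$ come from $A_0$. Let $K_0$ be the fraction field of $V_0$, let $\mathfrak q=\fm\cap V_0$, and let $k_0$ be the residue field at $\mathfrak q$. Then $A_0\otimes K_0=K_0[z,w]$ and $A_0\otimes k_0=k_0[u,v]$, because these equalities hold after extension of scalars to $K$ and to $k$.

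There is a discrete valuation ring $R$ of $K_0$ dominating $(V_0)_{\mathfrak q}$ \cite[7.1.7]{EGA2}. By (P6), $A_0\otimes R\simeq R^{[2]}$. So Lemma \ref{lem:degen} applies to $z,w\in A_0\otimes R$. It shows that $C_0=k_0[\bar z,\bar w]$ becomes a polynomial ring in one variable after a field extension. By (P4), $C_0$ is such a ring, and hence so is $C=C_0\otimes_{k_0}k$.

\emph{Step 3: lowering the degree.} By (P3) there is a coordinate system $(\chi,\psi)$ of $k[Z,W]$ such that $\psi$ generates the kernel of $k[Z,W]\to C$. Then $C=k[t]$, where $t=\chi(\bar z,\bar w)$. By (P1), $\chi$ lifts to a variable $\widetilde\chi$ of $V[Z,W]$. So $z'=\widetilde\chi(z,w)\in A$ is a variable of $A_K$ with reduction $t$. Since $\bar w\in k[t]\setminus k[\bar z]$, the element $\bar z$ is a polynomial in $t$ of degree at least $2$. Thus $0<\deg\bar z'<n$, contrary to the choice of $z$.
\end{proof}

This completes the proof of Theorem \ref{thm:val}, and hence of the Main Theorem.

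\subsection{Positive residue characteristic}

A $\Ga$-action on $R[x_1,\dots,x_n]$ is \emph{triangular} if $t\cdot x_i-x_i\in R[t,x_1,\dots,x_{i-1}]$ for all $i$. The quotients in the next statement are Asanuma's examples \cite[\S5]{Asa87}, and part b) rests on Gupta's theorem \cite{Gup14}. We include the construction in order to check that the actions are triangular. It follows that the $\A^2$-bundle conclusion of \cite{DFJ} cannot be carried over to these bases.

\begin{prop}\label{prop:charp}
Let $p$ be a prime.

a) Over every discrete valuation ring $R$ of residue characteristic $p$, there is a proper free triangular $\Ga$-action on $\A^3_R$ whose quotient is not isomorphic to $\A^2_R$.

b) Over every field $k$ of characteristic $p$, there is a proper free triangular $\Ga$-action on $\A^4_k$ whose quotient is not isomorphic to $\A^3_k$.
\end{prop}
\begin{proof}
Fix an integer $q>1$ prime to $p$, and put
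\[
P_+=y^{p^2},\qquad P_-=y+y^{qp},\qquad h=W-(W^p-Z^q)^q,\qquad \psi=W^{p^2}-Z-Z^{qp}.
\]
Modulo $p$ we have $h(P_+,P_-)=y$ and $\psi(P_+,P_-)=0$. So over a field $k$ of characteristic $p$, the homomorphism $k[Z,W]\to k[y]$ given by $(P_+,P_-)$ is surjective. Its kernel is generated by $\psi$, which is monic in $W$ of degree $p^2=[k(y):k(P_+)]$. Neither of $p^2$ and $qp$ divides the other, so by (P1) $\psi$ is not a variable over any extension of $k$.

Let $R$ be a domain and let $a\in R$ be a nonzero element with $p\in aR$. The formulas
\[
t\cdot y=y+at,\qquad t\cdot z_\pm=z_\pm+\frac{P_\pm(y+at)-P_\pm(y)}{a}
\]
define a triangular action on $B=R[y,z_+,z_-]$. The elements $z=P_+(y)-az_+$ and $w=P_-(y)-az_-$ are invariant. Since $h(z,w)\equiv y$ modulo $a$, the element $s=(y-h(z,w))/a$ lies in $B$, and it is a slice. So the action is proper and free, and $B=A[s]$, where $A$ is the ring of invariants. Moreover $A[1/a]=R[1/a][z,w]$.

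For a), let $a$ be a uniformizer of $R$. The reductions of $z$ and $w$ in $A/aA\subset B/aB$ are $P_+(y)$ and $P_-(y)$. If $A$ were isomorphic to $R^{[2]}$, Lemma \ref{lem:degen} would make $\psi$ a variable, which it is not.

For b), take $R=k[x]$ and $a=x^2$. The ideals $(P_+(y)-Z,\,P_-(y)-W)$ and $(\psi,\,y-h)$ of $k[Z,W,y]$ coincide, both being the kernel of the map to $k[y]$. Hence $B=R[z,w,\psi(z,w)/a][s]$, and so
\[
A\simeq k[x,Y,Z,W]/(x^2Y-\psi)\simeq k[x,Y,Z,W]/(x^2Y+W^{p^2}+Z+Z^{qp}),
\]
the second isomorphism being $W\mapsto-W$. By the main theorem of \cite{Gup14}, this ring is not isomorphic to $k^{[3]}$.
\end{proof}

\end{document}
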